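\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\lip}{lip}
\newcommand{\Nnkv}{\mathcal N(n,\kappa,v)}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Lipschitz-Volume rigidity and sharp stability]{Lipschitz-Volume rigidity and sharp stability for targets with Ricci curvature bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

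\begin{abstract}
We prove Lipschitz-Volume rigidity for maps from an arbitrary compact metric space to a compact non-collapsed RCD space, under a cohomological condition which is also necessary. We also find the optimal stability rates. In terms of the lost volume $\delta$, the distortion is of order $\delta^{1/n}$ when the domain is RCD, and of order $\delta^{1/n}|\log\delta|^{1-1/n}$, off a set of volume $O(\delta)$, for essential maps on general domains.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $n\ge2$, $\kappa\ge0$ and $v>0$, and write $\vol$ for the Hausdorff measure $\cH^n$. Denote by $\Nnkv$ the class of $\mathrm{RCD}(-(n-1)\kappa,n)$ spaces $(Y,d,\vol)$ all of whose unit balls have volume at least $v$. Such a space may have a boundary $\partial Y$, in the sense of \cite{DG}. The non-collapsed Gromov-Hausdorff limits of complete manifolds with these bounds belong to $\Nnkv$ and have empty boundary.

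Li and Wang \cite{LW} proved that a 1-Lipschitz map $f\colon X\to Y$ between two such limits with $\vol(X)=\vol(f(X))<\infty$ is an isometry onto its image. Our first theorem removes all geometric assumptions on $X$. Cohomology is \v Cech cohomology with integer coefficients.

\begin{thmA}[LV-rigidity]
Let $Y\in\Nnkv$ be compact and let $X$ be any compact metric space. Let $f\colon X\to Y$ be 1-Lipschitz with $\vol(X)=\vol(f(X))<\infty$. Then $f$ maps the support of $\vol_X$ isometrically onto $Y$ if and only if
$$H^n\big(X,f^{-1}(\partial Y)\big)\ne0.$$
\end{thmA}

\begin{cor}\label{cor.mfd}
Let $X$, $Y$ and $f$ be as in Theorem A. If $X$ is a topological $n$-manifold, possibly with boundary, and $f(\partial X)\subset\partial Y$, then $f$ is an isometry onto $Y$.
\end{cor}

We next allow $f$ to lose some volume. Call $f$ \emph{essential} if the homomorphism $f^*\colon H^n(Y,\partial Y)\to H^n(X,f^{-1}(\partial Y))$ is not zero. Between closed connected $n$-manifolds, maps of non-zero degree, or of non-zero degree mod 2, are essential. Call $X$ \emph{Euclidean rectifiable} if, for each $\eta>0$, almost all of $X$ is covered by countably many Borel sets that are $(1+\eta)$-bi-Lipschitz to subsets of $\R^n$.

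\begin{thmB}[LV-stability]
There are $C,\delta_0>0$, depending only on $n,\kappa,v,D$, with the following property. Let $Y\in\Nnkv$ have diameter at most $D$, let $X$ be a compact metric space, and let $f\colon X\to Y$ be essential and 1-Lipschitz. Suppose that $\vol(X)\le\vol(Y)+\delta$, where $0<\delta\le\delta_0$. Then there is $G\subset X$ with $\vol(X\setminus G)\le C\delta$ such that for all $x,x'\in G$:
\begin{enumerate}
\item $|xx'|-|f(x)f(x')|\le C\delta^{1/n}|\log\delta|^{1-1/n}$;
\item $|xx'|-|f(x)f(x')|\le C\delta^{1/n}$, if $X$ is Euclidean rectifiable.
\end{enumerate}
\end{thmB}

If $\vol(B_s(x))\ge as^n$ for all $x\in X$ and $s\le1$, then $G$ is $O(\delta^{1/n})$-dense. In that case the estimates hold on all of $X$, with constants depending also on $a$. When $X$ itself has a lower Ricci bound, we need neither a topological hypothesis nor compactness.

\begin{thmC}
There are $C,\delta_0>0$, depending only on $n,\kappa,v$, with the following property. Let $X,Y\in\Nnkv$ and let $f\colon X\to Y$ be 1-Lipschitz. Suppose that $\vol(Q)\le\vol(f(Q))+\delta$ for all compact $Q\subset X$, where $0\le\delta\le\delta_0$. Put $\Gamma=\partial X\setminus f^{-1}(\partial Y)$. Then for all $x,x'\in X$,
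$$\min\big\{|xx'|,\ |x\Gamma|+|x'\Gamma|\big\}\le(1+C\kappa\delta^{2/n})\,|f(x)f(x')|+C\delta^{1/n}.$$
\end{thmC}

When $X$ is compact, the hypothesis just says that $\vol(X)\le\vol(f(X))+\delta$.

\begin{cor}\label{cor.GH}
In Theorem C, suppose that $f(\partial X)\subset\partial Y$ and $\diam(Y)\le D$. Then $f$ is onto, and
$$0\le|xx'|-|f(x)f(x')|\le C(n,\kappa,v,D)\,\delta^{1/n}\qquad\text{for all }x,x'\in X.$$
In particular $d_{GH}(X,Y)\le C(n,\kappa,v,D)\,\delta^{1/n}$.
\end{cor}

These distortion bounds are optimal in every dimension (Section \ref{sec.ex}). The exponent $1/n$ cannot be improved even for the limit spaces of \cite{LW}. The logarithm in Theorem B(1) is needed, with exactly this power, even when $Y$ is a flat torus and $f$ is 2-bi-Lipschitz.

The theorem of \cite{LW} extends a special case due to Bessi\`eres, Besson, Courtois and Gallot \cite{BBCG}, and has an Alexandrov counterpart \cite{Li}. It was carried over to non-collapsed RCD spaces without boundary in \cite{CDN}. Z.~Li, Pasqualetto and Qian \cite{LPQ} recently treated spaces with boundary. They show that a volume preserving 1-Lipschitz map preserves lengths and is an intrinsic isometry on the interior, and that it is an isometry onto $Y$ exactly when $f(\partial X)\subset\partial Y$. The almost rigidity statements in \cite{LW,LPQ} rest on compactness and give no rate. They do, however, allow an additive error in the Lipschitz condition, and we obtain no rate for such maps.

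Domains without curvature bounds have been studied for Euclidean, Riemannian and Lipschitz manifold targets. Integral currents are treated in \cite{BCS,DP,Zu}, and metric surfaces and linearly locally contractible manifolds in \cite{BMW,MeN}; see also \cite{MR} on length distortion. For $n\ge3$, Marti \cite{Ma} proved Corollary \ref{cor.mfd} when $Y$ is a closed oriented Riemannian manifold, $X$ is homeomorphic to a closed oriented smooth manifold, $f$ has non-zero degree, and porous subsets of $X$ are null. He left open whether the last condition is needed. Corollary \ref{cor.mfd} shows that it is not. It also removes the conditions on degree and orientation, and allows singular targets.

Our method is to transplant a Lipschitz function on $X$ to a BV function on $Y$, whose variation is controlled by $f_\#\vol_X$, and then to smooth it by the heat flow. The first step is modelled on the use of push-forward currents and BV functions in \cite{BCS,DP,Zu}, and of degree theory in \cite{BMW,Ma}. We replace currents by perimeter estimates for level sets, so that $X$ need not be rectifiable. The degree condition is removed by an argument of Vietoris-Begle type, in the form going back to Sklyarenko \cite{Sk}.

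\bigskip

{\bf Conventions and notations}
\begin{itemize}
\item $|xx'|$, $|x\Gamma|$: the distance between two points, or from a point to a set; $|x\varnothing|=\infty$.
\item $\fr U$: the topological frontier of $U$.
\item $\dim$, $\dim_H$: the covering dimension and the Hausdorff dimension.
\item $H^q_c$: cohomology with compact supports. For a compact pair, $H^q(X,A)=H^q_c(X\setminus A)$.
\item $|Dw|$: the total variation measure of $w$, in the sense of \cite{Mi}.
\item $\lip w$: the pointwise Lipschitz constant of $w$.
\item $w_{y,r}$: the mean value of $w$ on $B_r(y)$.
\item $\omega_n$: the volume of the unit ball in $\R^n$.
\item $c,C$: positive constants depending only on $n,\kappa,v$, and on $D$ when a diameter bound is assumed. They may change from line to line.
\end{itemize}

\section{Transplanting Lipschitz functions}

We use the following known properties of $Y\in\Nnkv$. A point is \emph{regular} if all its tangent cones are $\R^n$.

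\begin{enumerate}
\item[(F1)] $Y$ is proper, geodesic and Euclidean rectifiable, almost every point is regular, and $cr^n\le\vol(B_r(y))\le Cr^n$ for $r\le10$ \cite{DG,MoN}.

\item[(F2)] The points of volume density sufficiently close to 1 form an open set $Y^*\subset Y\setminus\partial Y$. It contains the regular points and is a topological $n$-manifold. If $y$ is regular, then for small $r$ there is an open embedding $B_r(y)\to\R^n$ that sends $y$ to $0$ and changes distances by $o(r)$ \cite{CC,KM,HP}. Moreover $\dim_H(Y\setminus(Y^*\cup\partial Y))\le n-2$ \cite{DG}, and $\cH^{n-1}$ is locally finite on $\partial Y$ \cite{BNS}.

\item[(F3)] For $w\in BV(Y)$ and $r\le4$ we have $\int_{B_r(y)}|w-w_{y,r}|\le Cr|Dw|(B_{2r}(y))$ \cite{Ra}. Hence $w$ is a.e.\ constant if $|Dw|=0$. By the usual maximal function estimate, almost all of $Y$ is covered by countably many Borel sets on which $w$ is Lipschitz.

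\item[(F4)] If $F\subset Y$ has finite perimeter, then $|D\chi_F|$ is the restriction of $\cH^{n-1}$ to the reduced boundary of $F$. This is the set of points at which $(Y,F)$ blows up to $\R^n$ with a half-space \cite{ABS,BPS}. In particular it consists of regular points of $\fr F$.
\end{enumerate}
We also need two facts about a general proper metric space $X$.
\begin{enumerate}
\item[(F5)] Let $A\subset X$ be Borel. If $f\colon X\to Y$ is 1-Lipschitz, then $\int_Y\#(A\cap f^{-1}(y))\,d\vol(y)\le\vol(A)$. If $\pi\colon A\to\R^m$ is 1-Lipschitz, then
$$\int^*_{\R^m}\cH^{n-m}(A\cap\pi^{-1}(z))\,dz\le c_n\vol(A)$$
for a dimensional constant $c_n$ \cite[2.10.11, 2.10.25]{Fe}. If $m=1$ and $X$ is Euclidean rectifiable, then $c_n$ can be replaced by 1, by the Euclidean coarea formula in the charts.

\item[(F6)] If $\cH^q(A)=0$, then $\dim A\le q-1$ \cite[Chapter VII]{HW}. If $A$ is locally compact, then $H_c^p(A;\mathcal F)=0$ for every sheaf $\mathcal F$ and all $p>\dim A$ \cite{Br}.
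\end{enumerate}

A \emph{coordinate ball} is an open set $V\subset Y^*$ homeomorphic to $\R^n$, so that $H^n_c(V)\cong\Z$. Each component of $Y^*$ contributes a summand $\Z$ or $\Z_2$ to $H^n_c(Y^*)$, generated by the class of any coordinate ball in it. By (F2), (F6) and the exact sequence of a closed subset,
\begin{equation}\label{top}
H^n_c(Y\setminus\partial Y)\cong H^n_c(Y^*)\ne0.
\end{equation}

In this section $X$ is a proper metric space with locally finite volume, $f\colon X\to Y$ is 1-Lipschitz, and $\Omega\subset X$ is a fixed open set. Let $U\subset\Omega$ be open and bounded, and let $y\in Y^*\setminus f(\fr U)$. Choose a coordinate ball $V\ni y$ disjoint from $f(\fr U)$. Then $f\colon U\cap f^{-1}(V)\to V$ is proper. We say that $U$ \emph{covers} $y$ if the composition
$$H^n_c(V)\xrightarrow{\ f^*\ }H^n_c(U\cap f^{-1}(V))\longrightarrow H^n_c(\Omega)$$
is not zero. An inclusion of coordinate balls induces an isomorphism on $H^n_c$, so the choice of $V$ does not matter. Two properties follow at once.
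\begin{enumerate}
\item[(a)] The set of covered points is open and closed in $Y^*\setminus f(\fr U)$, and is contained in $f(U)$.
\item[(b)] If $U'\subset U$ is open and $y\notin f(\overline U\setminus U')$, then $U$ covers $y$ if and only if $U'$ does.
\end{enumerate}
Call $x\in\Omega$ \emph{non-degenerate} if $f(x)\in Y^*$ and $f(x)$ is covered by some bounded open $U\subset\Omega$ with $x\in U$ and $\overline U\cap f^{-1}(f(x))=\{x\}$. By (b), it is then covered by every such $U$.

Let $u\colon X\to[0,\infty)$ be 1-Lipschitz with compact support, and assume that
\begin{equation}\label{adm}
\cH^{n-1}\big(Y^*\cap f(\{u>0\}\setminus\Omega)\big)=0.
\end{equation}
For $t>0$ put
$$U_t=\{u>t\}\cap\Omega,\qquad\Sigma_t=f\big(\{u=t\}\cup(\{u\ge t\}\setminus\Omega)\big).$$
The set $\Sigma_t$ is compact and contains $f(\fr U_t)$. Let $F_t$ be the set of points of $Y^*\setminus\Sigma_t$ covered by $U_t$. If $y\notin\Sigma_t$, then by compactness some neighborhood $V$ of $y$ misses $\Sigma_s$ for all $s$ near $t$, and $U_s\cap f^{-1}(V)$ does not depend on such $s$. Hence $\{(t,y):y\in F_t\}$ is open. We define the \emph{transplant} of $u$ by
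$$\hat u(y)=\int_0^\infty\chi_{F_t}(y)\,dt.$$
It is bounded and vanishes outside $f(\spt u)$.

\begin{lem}[Transplantation]\label{lem.BV}
The function $\hat u$ belongs to $BV(Y)$ and has the following properties.
\begin{enumerate}
\item If $x$ is non-degenerate and $f^{-1}(f(x))\cap\spt u\subset\{x\}$, then $\hat u(f(x))=u(x)$.
\item For every Borel set $A\subset Y$,
$$|D\hat u|(A)\le\int^*_{(0,\infty)}\cH^{n-1}\big(A\cap f(\{u=t\})\big)\,dt\le c_n\vol\big(f^{-1}(A)\cap\{u>0\}\big).$$
If $X$ is Euclidean rectifiable, $c_n$ can be replaced by 1.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $t\ne u(x)$ we have $f(x)\notin\Sigma_t$. If $t>u(x)$, then $f(x)\notin f(U_t)$. If $0<t<u(x)$, then $U_t$ covers $f(x)$ by non-degeneracy.

(2) By (F5), $\cH^{n-1}(\{u=t\})<\infty$ for almost every $t$. Fix such a $t$. By (a), the compact set $\fr F_t$ lies in $\Sigma_t\cup(Y\setminus Y^*)$. So it has finite $\cH^{n-1}$-measure, by \eqref{adm} and (F2).

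Cover $\fr F_t$ by finitely many balls $B_{r_i}(z_i)$, with $\max r_i$ arbitrarily small and $\sum r_i^{n-1}$ bounded. Put $\phi=\min\{1,\min_i(|z_i\,\cdot|/r_i-1)_+\}$. Then $\phi\chi_{F_t}$ is locally Lipschitz, and
$$\int\lip(\phi\chi_{F_t})\le C\sum r_i^{n-1},\qquad\int|\phi\chi_{F_t}-\chi_{F_t}|\le C\sum r_i^n.$$
Thus $F_t$ has finite perimeter. By (F4) its reduced boundary lies in $Y^*\cap\Sigma_t$. Using \eqref{adm} again,
$$|D\chi_{F_t}|(A)\le\cH^{n-1}\big(A\cap f(\{u=t\})\big)\le\cH^{n-1}\big(f^{-1}(A)\cap\{u=t\}\big).$$
For open $A$, the functional $w\mapsto|Dw|(A)$ is convex, homogeneous and lower semicontinuous on $L^1$. Jensen's inequality gives $|D\hat u|(A)\le\int|D\chi_{F_t}|(A)\,dt$. By (F5) the right side is a finite measure, so the inequality extends to Borel sets by outer regularity. Now apply (F5) once more.
\end{proof}

To use the lemma we need many non-degenerate points. For essential maps they are supplied by topology.

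\begin{lem}\label{lem.ess}
Let $X$ and $Y$ be compact, let $f$ be essential, and take $\Omega=X\setminus f^{-1}(\partial Y)$. Let $W$ be the set of points of $Y^*$ with exactly one preimage. Then $f$ is onto, $\nu=f_\#\vol_X-\vol_Y$ is a non-negative measure, and $\vol\le\nu$ on $Y\setminus W$. Moreover, $\hat u=u\circ f^{-1}$ on $W$ for every 1-Lipschitz $u\ge0$.
\end{lem}

\begin{proof}
Condition \eqref{adm} holds for every $u$, because $f(X\setminus\Omega)\subset\partial Y$. The set $F$ of points covered by $\Omega$ is open and closed in $Y^*$. It is not empty, since $f$ is essential and the group in \eqref{top} is generated by coordinate balls.

For $u\equiv1$ we have $\hat u=\chi_F$, and Lemma \ref{lem.BV}(2) gives $|D\chi_F|=0$. So $F$ has full measure, and hence $F=Y^*$. Therefore $f$ is onto, and every point of $f^{-1}(W)$ is non-degenerate. The claim on $\hat u$ follows from Lemma \ref{lem.BV}(1). The claims on $\nu$ follow from (F5), since every point of $Y$ has a preimage and almost every point of $Y\setminus W$ has at least two.
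\end{proof}

For general $X$ the constant $c_n$ in Lemma \ref{lem.BV} is too large for our purpose. The next lemma brings it close to 1, at the price of a larger multiple of $\nu$. For $\lambda\ge0$ put
$$J(\lambda)=\frac{\omega_n}{\vol\{\xi\in\R^n:|\xi|\le1,\ \lambda|\xi_1|\le1\}}.$$
If $\Lambda$ is a linear function of norm $\lambda$, then the Hausdorff measure of the norm $\max\{|\xi|,|\Lambda\xi|\}$ is $J(\lambda)$ times Lebesgue measure \cite[Lemma 6]{Ki}. The function $J$ is continuous and non-decreasing, and equals 1 on $[0,1]$. Estimating the volume of a spherical cap, and of a slab, gives
\begin{equation}\label{J}
\begin{aligned}
c(\lambda-1)^{\frac{n+1}2}\le J(\lambda)-1&\le C(\lambda-1)^{\frac{n+1}2}&&\text{for }1\le\lambda\le2,\\
J(\lambda)-1&\ge c\lambda&&\text{for }\lambda\ge2.
\end{aligned}
\end{equation}

\begin{lem}\label{lem.fine}
In the setting of Lemma \ref{lem.ess}, for every $\epsilon\in(0,1]$,
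\begin{equation}\label{fine}
|D\hat u|\le(1+\epsilon)\vol+\,C\epsilon^{-\frac{n-1}2}\nu.
\end{equation}
\end{lem}

\begin{proof}
Put $\mu=f_\#\vol_X=\vol+\nu$. On $\vol$-null sets and on $Y\setminus W$ we have $|D\hat u|\le c_n\mu\le2c_n\nu$. Let $g$ and $\rho$ be the densities of the absolutely continuous parts of $|D\hat u|$ and $\mu$. By \eqref{J},
$$\lambda\le1+\epsilon+C\epsilon^{-\frac{n-1}2}(J(\lambda)-1)\qquad\text{for all }\lambda\ge0.$$
So it is enough to prove that $\rho\ge J(g)$ almost everywhere on $W$.

Fix $\eta\in(0,\frac12)$. By (F1), (F3) and the theorems of Rademacher and Egorov, almost all of $W$ is a countable union of Borel sets $E$ of the following kind. There are a $(1+\eta)$-bi-Lipschitz map $\varphi\colon E\to\R^n$ and a linear function $\Lambda$ such that
$$|\hat u(a)-\hat u(b)-\Lambda(\varphi(a)-\varphi(b))|\le\eta|\varphi(a)-\varphi(b)|\qquad\text{for }a,b\in E.$$
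Let $\lambda=|\Lambda|$ and let $A\subset E$ be Borel. Since $A\subset W$, we have $A\cap f(\{u=t\})=A\cap\{\hat u=t\}$. Lemma \ref{lem.BV}(2) and the Euclidean coarea formula give
$$|D\hat u|(A)\le(1+\eta)^{2n-1}(\lambda+\eta)\vol(A).$$
On the other hand, both $f$ and $u$ are 1-Lipschitz. So for $a,b\in E$ and $\xi=\varphi(a)-\varphi(b)$,
$$|f^{-1}(a)f^{-1}(b)|\ge\max\{|ab|,|\hat u(a)-\hat u(b)|\}\ge(1-\eta)\max\{|\xi|,|\Lambda\xi|\}.$$
Hence $\mu(A)\ge(1-\eta)^{2n}J(\lambda)\vol(A)$. Together the two estimates show that
$$\rho\ge(1-\eta)^{2n}J\big(((1+\eta)^{1-2n}g-\eta)_+\big)$$
almost everywhere on $W$. Let $\eta\to0$.
\end{proof}

When $X$ has a lower Ricci bound, non-degenerate points are supplied by a blow-up instead.

\begin{lem}\label{lem.nondeg}
Let $X\in\Nnkv$ and take $\Omega=X^*$. Then for almost every $y\in Y$, all points of $f^{-1}(y)$ are non-degenerate.
\end{lem}

\begin{proof}
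Since $X$ is rectifiable, \cite[Lemma 4 and Theorem 7]{Ki} give Borel sets $E_j\subset X$ such that each $f|_{E_j}$ is bi-Lipschitz and $f(X\setminus\bigcup E_j)$ is null. Also, $f$ takes null sets to null sets. So it suffices to consider a regular point $x\in E_j$ which is a density point of $E_j$ and for which $y=f(x)$ is regular.

By (F1), $|zE_j|=o(|zx|)$ as $z\to x$. Hence there is $b>0$ such that
$$|f(z)f(z')|\ge b|zz'|-o(r)\qquad\text{for }z,z'\in B_{4r}(x).$$
In particular $x$ is isolated in $f^{-1}(y)$. Let $h_r$ and $h_r'$ be the embeddings of $B_{4r}(x)$ and $B_{4r}(y)$ given by (F2). For small $r$ their images contain the Euclidean ball of radius $2r$. On the closed unit ball of $\R^n$ define $g_r(\xi)=r^{-1}h'_r(f(h_r^{-1}(r\xi)))$. Then $g_r(0)=0$ and
$$b|\xi-\xi'|-o(1)\le|g_r(\xi)-g_r(\xi')|\le|\xi-\xi'|+o(1).$$
Along a sequence $r\to0$, the maps $g_r$ converge uniformly to a continuous injective map. The limit has degree $\pm1$ at $0$, and therefore so does $g_r$ for some arbitrarily small $r$.

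For such an $r$, let $U=h_r^{-1}(\{|\xi|<r\})$. If $V$ is a small coordinate ball about $y$, then the induced map $H^n_c(V)\to H^n_c(U)$ is an isomorphism. Since $U$ is a coordinate ball of $X^*$, the map $H^n_c(U)\to H^n_c(X^*)$ is not zero. So $U$ covers $y$.
\end{proof}

\section{Lipschitz-Volume stability theorems}

Let $P_t$ be the heat semigroup of $Y$, let $p_t$ be its kernel, and put $k=(n-1)\kappa$. For a finite measure $\nu$, write $P_t\nu(y)=\int p_t(y,z)\,d\nu(z)$; this is a continuous function. In this section $w\in BV(Y)$ is bounded and has compact support. For $0<t\le1$ and $\phi\in W^{1,2}(Y)$ we have
\begin{align}
p_t(y,z)&\le Ct^{-n/2}e^{-|yz|^2/5t},\label{gauss}\\
|\nabla P_tw|&\le e^{kt}P_t|Dw|,\label{BE}\\
|\nabla P_t\phi|^2+\tfrac{2t}n|\Delta P_t\phi|^2&\le e^{2kt}P_t(|\nabla\phi|^2).\label{BL}
\end{align}
These are the Gaussian bound \cite{JLZ}, the $L^1$ Bakry-\'Emery estimate \cite{Sa,GH} and the Bakry-Ledoux estimate \cite{EKS}. The last two hold almost everywhere. By \cite{AGS}, a continuous function that bounds $|\nabla P_tw|$ almost everywhere bounds $\lip P_tw$ everywhere.

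We first compare the heat flow with mean values.

\begin{lem}\label{lem.avg}
Suppose that $|Dw|\le C(\vol+\nu)$ and $\nu(Y)\le r^n$, where $0<r\le1$. Then for every $y\in Y$,
$$\int_{B_r(y)}|w-w_{y,r}|\le Cr^{n+1},\qquad|P_{r^2}w(y)-w_{y,r}|\le Cr.$$
\end{lem}

\begin{proof}
For every $z$ we have $|Dw|(B_{4r}(z))\le Cr^n$. So (F3) gives the first estimate, and also $|w_{z,r}-w_{z',r}|\le Cr$ whenever $|zz'|\le r$. Chaining along a geodesic, we obtain
$$\int_{B_r(z)}|w-w_{y,r}|\le C(r+|yz|)r^n.$$
Let $\{z_i\}$ be a maximal $r$-separated set. By Bishop-Gromov, at most $Ce^{Cj}$ of these points lie within distance $jr$ of $y$. By \eqref{gauss},
$$|P_{r^2}w(y)-w_{y,r}|\le C\sum_i(r+|yz_i|)e^{-|yz_i|^2/10r^2}\le Cr.\qedhere$$
\end{proof}

The exponent $1/n$ comes from the next lemma, which gains one power of the scale over the pointwise bound for $p_t$.

\begin{lem}\label{lem.line}
Let $\gamma\colon[0,\ell]\to Y$ be a unit speed minimizing geodesic, let $0<r\le1$, and let $\tau\colon[0,\ell]\to[r^2,1]$ be $r$-Lipschitz. Then for every finite measure $\nu\ge0$,
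$$\int_0^\ell\tau(s)^{\frac{n-1}2}\,P_{\tau(s)}\nu(\gamma(s))\,ds\le C\nu(Y).$$
\end{lem}

\begin{proof}
By Fubini's theorem we may assume that $\nu$ is a unit mass at a point $z$. Let $\gamma(s_0)$ be a point of $\gamma$ nearest to $z$, and put $h=|s-s_0|$ and $\tau_0=\tau(s_0)$. Then $|\gamma(s)z|\ge h/2$, so the integrand is at most $C\tau^{-1/2}e^{-h^2/20\tau}$.

Where $rh\le\tau_0/2$, we have $\tau_0/2\le\tau\le3\tau_0/2$, and the integrand is at most $C\tau_0^{-1/2}e^{-h^2/30\tau_0}$. Elsewhere $r^2\le\tau\le3rh$, and it is at most $Cr^{-1}e^{-h/60r}$. Both bounds have integral at most $C$.
\end{proof}

\begin{lem}[Almost Lipschitz estimate]\label{lem.lip}
Let $\nu(Y)\le\delta$ and $y,y'\in Y$.
\begin{enumerate}
\item If $|Dw|\le\vol+\nu$ and $0<\delta\le r^n\le1$, then
$$|P_{r^2}w(y)-P_{r^2}w(y')|\le e^{kr^2}(|yy'|+Cr).$$
\item Suppose that $\diam(Y)\le D$ and that $w$ satisfies \eqref{fine} for all $\epsilon\in(0,1]$. If $0<\delta\le\delta_0(n,\kappa,v,D)$ and $R=\delta^{1/n}|\log\delta|^{1-1/n}$, then
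$$|P_{R^2}w(y)-P_{R^2}w(y')|\le|yy'|+CR.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma\colon[0,\ell]\to Y$ be a unit speed minimizing geodesic from $y$ to $y'$.

(1) By \eqref{BE}, $\lip P_{r^2}w\le e^{kr^2}(1+P_{r^2}\nu)$. By Lemma \ref{lem.line} with $\tau\equiv r^2$, the integral of $P_{r^2}\nu$ along $\gamma$ is at most $C\delta r^{1-n}\le Cr$.

(2) Here we let the smoothing time grow as we move away from the endpoints. Put $L=|\log\delta|$ and $r=R/L$, so that $\delta=Lr^n$. Define
$$\tau(s)=R^2+r\min\{s,\ell-s\},\qquad\epsilon(s)=r^2/\tau(s).$$
For small $\delta$ we have $L\ge1$, $\tau\le1$ and $\epsilon\le1$.

Fix $s$, write $\tau=\tau(s)$ and $\epsilon=\epsilon(s)$, and put $q_t=\epsilon^{-\frac{n-1}2}P_t\nu$. By \eqref{gauss},
$$q_{\tau/2}\le C\tau^{\frac{n-1}2}r^{1-n}\,\delta\tau^{-\frac n2}=CR\,\tau^{-1/2}\le C.$$
Therefore \eqref{fine} and \eqref{BE} give
$$|\nabla P_{\tau/2}w|^2\le e^{k\tau}(1+\epsilon+Cq_{\tau/2})^2\le1+C(\tau+\epsilon+q_{\tau/2}).$$
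Apply \eqref{BL} to $\phi=P_{\tau/2}w$ with $t=\tau/2$. Since $\Delta P_\tau w$ and $q_\tau$ are continuous, we get, at every point,
$$(\lip P_\tau w)^2+\tfrac\tau n|\Delta P_\tau w|^2\le1+C(\tau+\epsilon+q_\tau).$$

The function $(t,z)\mapsto P_tw(z)$ is locally Lipschitz for $t>0$, and its time derivative $\Delta P_tw$ is jointly continuous. By the Cauchy-Schwarz inequality, for almost every $s$,
\begin{align*}
\Big|\frac d{ds}P_{\tau(s)}w(\gamma(s))\Big|&\le\lip P_\tau w+r|\Delta P_\tau w|\\
&\le(1+n\epsilon)^{1/2}\big(1+C(\tau+\epsilon+q_\tau)\big)^{1/2}\le1+C(\tau+\epsilon+q_\tau),
\end{align*}
where the functions on the right are evaluated at $\gamma(s)$. It remains to integrate the three error terms. The first two satisfy
$$\int_0^\ell\tau\,ds\le D(R^2+rD)\le CR,\qquad\int_0^\ell\epsilon\,ds\le2r\log(1+D/r)\le CrL=CR.$$
The third equals $r^{1-n}\tau^{\frac{n-1}2}P_\tau\nu(\gamma(s))$. By Lemma \ref{lem.line} its integral is at most $C\delta r^{1-n}=CR$.
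\end{proof}

\begin{proof}[{\bf Proof of Theorem B}]
Take $\Omega$, $W$ and $\nu$ from Lemma \ref{lem.ess}. Then $\nu(Y)\le\delta$ and $\vol(Y\setminus W)\le\delta$. Let $W'$ be the set of $y\in W$ that are density points of $W$ and satisfy
$$\nu(B_s(y))\le\vol(B_s(y))\qquad\text{for all }0<s\le2.$$
The Vitali covering lemma gives $\vol(Y\setminus W')\le C\delta$. Put $G=f^{-1}(W')$. Then
$$\vol(X\setminus G)=(\vol+\nu)(Y\setminus W')\le C\delta.$$

Let $x,x'\in G$ and $u=|x\,\cdot|$. By Lemma \ref{lem.BV}, $|D\hat u|\le c_n(\vol+\nu)$. Since $X$ is compact, $f^{-1}$ is continuous on $W$. So the bounded function $\hat u$ is continuous on $W$, and each $y\in W'$ is a Lebesgue point with value $\hat u(y)$. For such $y$ and $s\le1$, (F3) gives $|\hat u_{y,s}-\hat u_{y,s/2}|\le Cs$. Summing over dyadic scales and applying Lemma \ref{lem.avg}, we find that
$$|\hat u(y)-P_{R^2}\hat u(y)|\le CR\qquad\text{for }y\in W'\text{ and }\delta^{1/n}\le R\le1.$$
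Since $\hat u(f(x))=0$ and $\hat u(f(x'))=|xx'|$, this yields
$$|xx'|\le|P_{R^2}\hat u(f(x))-P_{R^2}\hat u(f(x'))|+CR.$$
Lemmas \ref{lem.fine} and \ref{lem.lip}(2) now prove (1). If $X$ is Euclidean rectifiable, then $|D\hat u|\le\vol+\nu$, and Lemma \ref{lem.lip}(1) with $r=R=\delta^{1/n}$ proves (2).
\end{proof}

\begin{proof}[{\bf Proof of Theorem C}]
The case $\delta=0$ follows by a limit, so assume $\delta>0$. Take $\Omega=X^*$. Choose $a,a'\ge0$ with
$$a\le|x\Gamma|,\qquad a'\le|x'\Gamma|,\qquad a+a'=\min\{|xx'|,|x\Gamma|+|x'\Gamma|\}.$$
Put $u=(a-|x\,\cdot|)_+$ and $u'=(a'-|x'\,\cdot|)_+$. The sets $\{u>0\}$ and $\{u'>0\}$ are disjoint and miss $\Gamma$. So a point of either set outside $X^*$ lies in $f^{-1}(\partial Y)$ or in $X\setminus(X^*\cup\partial X)$. By (F2), both functions satisfy \eqref{adm}.

Let $w=\hat u-\hat u'$ and $Q=\overline B_{a+1}(x)\cup\overline B_{a'+1}(x')$. By (F5) and the hypothesis,
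$$f_\#(\vol|_Q)=\vol|_{f(Q)}+\nu,\qquad\text{where }\nu\ge0\text{ and }\nu(Y)\le\delta,$$
and the points with more than one preimage in $Q$ have volume at most $\delta$. Since $X$ is Euclidean rectifiable, Lemma \ref{lem.BV}(2) gives $|Dw|\le\vol+\nu$.

Let $c_0$ be the lower constant in (F1), and put $r=C_1\delta^{1/n}$, where $C_1\ge1$ is chosen so that $c_0r^n\ge4\delta$. Take $\delta_0$ so small that $r\le1$. Let $S$ be the set of $y\in f(B_r(x))$ that have only one preimage $z$ in $Q$, and for which $z$ is non-degenerate. Then $S\subset B_r(f(x))$, and by Lemma \ref{lem.nondeg},
$$\vol(S)\ge\vol(B_r(x))-2\delta\ge\tfrac12c_0r^n.$$
For $y\in S$, Lemma \ref{lem.BV}(1) gives $w(y)=u(z)-u'(z)$, which is within $2r$ of $u(x)-u'(x)=a$. The first estimate of Lemma \ref{lem.avg} then gives $|w_{f(x),r}-a|\le Cr$, and the second gives
$$|P_{r^2}w(f(x))-a|\le Cr.$$
In the same way, $|P_{r^2}w(f(x'))+a'|\le Cr$. By Lemma \ref{lem.lip}(1),
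$$a+a'\le e^{kr^2}\big(|f(x)f(x')|+Cr\big)+Cr,$$
which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.GH}]
Here $\Gamma=\varnothing$, so the distortion bound follows from Theorem C. In particular $X$ is bounded, and hence compact. The function $u\equiv1$ satisfies \eqref{adm} with $\Omega=X^*$. By Lemma \ref{lem.BV}(2), $\hat u$ is a.e.\ constant. As in the proof of Theorem C, the points with a single, non-degenerate preimage have positive volume, and $\hat u=1$ at these points. Since $\hat u$ vanishes outside the closed set $f(X)$, the map $f$ is onto.
\end{proof}

\section{Lipschitz-Volume rigidity theorem}

Theorem A will follow from Theorem B once we know that $f$ is essential. The point is that a volume preserving map has too few large fibers to create top-dimensional cohomology. The sheaf-theoretic part of the proof follows \cite{Sk}; see \cite{Br} for the general facts used.

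\begin{lem}\label{lem.VB}
Let $X$ and $Y\in\Nnkv$ be compact, and let $f\colon X\to Y$ be 1-Lipschitz with $\vol(X)=\vol(f(X))<\infty$. Then $f^*\colon H^n(Y,\partial Y)\to H^n(X,f^{-1}(\partial Y))$ is onto.
\end{lem}

\begin{proof}
We have $f_\#\vol_X\ge\vol|_{f(X)}$, and the total masses agree. So the two measures are equal, and preimages of null sets are null. By (F5), the set $B$ of points with more than one preimage is null. Hence
\begin{equation}\label{null}
\vol(f^{-1}(B))=0.
\end{equation}

Put $Y_0=Y\setminus\partial Y$ and $\Omega=f^{-1}(Y_0)$, and let $g\colon\Omega\to Y_0$ be the restriction of $f$. It is a proper map. For $q\ge1$ let $\mathcal F^q=R^qg_*\Z$, and let $\mathcal F^0$ be the cokernel of $\Z\to g_*\Z$. The stalk of $\mathcal F^q$ at $y$ is the reduced cohomology $\tilde H^q(f^{-1}(y))$. Let $B_q\subset B$ be the set where this stalk is not zero.

We claim that every compact $K\subset B_q$ has $\dim K<n-q$, for $0\le q\le n$. For $q=n$ this means that $K$ is empty. Suppose instead that $\dim K\ge m:=n-q$. If $m\ge1$, there is a continuous map $K\to\R^m$ with a stable value \cite[Chapter VI]{HW}. A sufficiently close Lipschitz approximation $\pi\colon K\to\R^m$ then has a ball in its image. If $m=0$, let $\pi$ be the constant map.

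For each $z\in\pi(K)$, the set $f^{-1}(\pi^{-1}(z))$ contains a fiber of $f$ over a point of $B_q$. By (F6) that fiber has dimension at least $q$, and thus positive $\cH^q$-measure. Applying (F5) to $\pi\circ f$ gives $\vol(f^{-1}(K))>0$. This contradicts \eqref{null} and proves the claim.

Let $\sigma$ be a section of $\mathcal F^q$ over an open set $V$, and let $V'\Subset V$ be open. The subsheaf generated by $\sigma|_{V'}$ vanishes outside $\overline{V'}\cap\spt\sigma$, which is a compact subset of $B_q$. So $\mathcal F^q$ is a directed union of subsheaves, each vanishing outside a compact subset of $B_q$. Cohomology with compact supports commutes with direct limits. By the claim and (F6),
\begin{equation}\label{vanish}
H^{n-q}_c(Y_0;\mathcal F^q)=0\qquad\text{for }0\le q\le n.
\end{equation}

Let $\mathcal I$ be the image of $\Z\to g_*\Z$. The map $f^*$ is the composition
$$H^n_c(Y_0;\Z)\longrightarrow H^n_c(Y_0;\mathcal I)\longrightarrow H^n_c(Y_0;g_*\Z)\longrightarrow H^n_c(\Omega;\Z).$$
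The first arrow is onto because $\dim Y_0\le n$. The second is onto by \eqref{vanish} with $q=0$. The third is the edge map of the Leray spectral sequence of $g$, and it is onto by \eqref{vanish} with $q\ge1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem A}]
Let $X_0$ be the support of $\vol_X$. Suppose that $H^n(X,f^{-1}(\partial Y))\ne0$. By Lemma \ref{lem.VB}, $f$ is essential. By Lemma \ref{lem.ess} it is onto, so $\vol(X)=\vol(Y)$. Apply Theorem B along a sequence $\delta_j\to0$, obtaining sets $G_j$ with $\vol(X\setminus G_j)\to0$. Any $x,x'\in X_0$ are limits of points $x_j,x_j'\in G_j$, and therefore $|xx'|=|f(x)f(x')|$. The compact set $f(X_0)$ has full measure in $Y$, so it equals $Y$.

Conversely, suppose that $f|_{X_0}$ is an isometry onto $Y$. Its inverse is a right inverse of the map of pairs $f\colon(X,f^{-1}(\partial Y))\to(Y,\partial Y)$. So $f^*$ is injective, and $H^n(Y,\partial Y)\ne0$ by \eqref{top}.
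\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.mfd}]
The set $A=f^{-1}(\partial Y)$ contains $\partial X$. It is null, as noted in the proof of Lemma \ref{lem.VB}. By (F6), $H^n(A,\partial X)=0$. So $H^n(X,A)$ maps onto $H^n(X,\partial X)$, which is not zero. By (F6) again, every non-empty open subset of $X$ has positive volume. Now apply Theorem A.
\end{proof}

\section{Sharpness of the estimates}\label{sec.ex}

\begin{example}[Theorem C and Corollary \ref{cor.GH}]
For small $r>0$ let $K=[0,1]^{n+1}$ and $K_r=K\cap\{\sum x_i\ge r\}$. Let $X$ and $Y$ be the boundary hypersurfaces of $K$ and $K_r$, with their intrinsic metrics. Both are non-collapsed limits of smooth convex hypersurfaces, and both lie in $\mathcal N(n,0,v)$ for some $v=v(n)$.

The nearest point projection to $K_r$ restricts to a 1-Lipschitz surjection $f\colon X\to Y$, and
$$\delta=\vol(X)-\vol(Y)=\frac{n+1-\sqrt{n+1}}{n!}\,r^n.$$
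The map $f$ fixes $re_1$ and sends $0$ to the barycenter of the new face. It therefore shortens the distance between these two points from $r$ to $r\sqrt{n/(n+1)}$. The distortion is at least $c\delta^{1/n}$.
\end{example}

In the next two examples, $Y$ is the flat torus $\R^n/(10\Z)^n$, the space $X$ is the same torus with a larger metric, and $f$ is the identity.

\begin{example}[Theorem B(2)]
Let $a,r\in(0,1)$. Multiply lengths by a smooth factor with values in $[1,1+a]$, equal to $1+a$ on $B_r(0)$ and to 1 outside $B_{2r}(0)$. The volume grows by at most $\delta=Car^n$, and distances in $B_{r/4}(0)$ are multiplied by $1+a$.

Given any $C'$, fix $a$ so small that every $G$ with $\vol(X\setminus G)\le C'\delta$ contains two points of $B_{r/4}(0)$ at flat distance at least $r/4$. The distortion on $G$ is at least $ar/4$. As $r\to0$, this is a fixed multiple of $\delta^{1/n}$.
\end{example}

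\begin{example}[Theorem B(1)]
For small $r>0$ put
$$\phi(x)=\frac{x_1+|x|}2+r\log\Big(1+\frac{|x|}r\Big).$$
Let $u=\min\{\phi,4-|x|\}$ on $B_4(0)$, and $u=0$ on the rest of the torus. Give $X$ the metric
$$d(x,x')=\max\{|xx'|_Y,\ |u(x)-u(x')|\}.$$
Since $u$ is 2-Lipschitz, $f$ is 2-bi-Lipschitz. By the area formula \cite{Ki}, $\vol(X)=\int_YJ(|\nabla u|)$.

Let $\theta$ be the angle between $x$ and $e_1$, and put $b=r/(r+|x|)$. Then
$$|\nabla\phi|^2=(1+b)^2-(\tfrac12+b)(1-\cos\theta).$$
So $|\nabla\phi|\le1+b$ everywhere, and $|\nabla\phi|>1$ only where $\theta\le C\sqrt b$. By \eqref{J}, in polar coordinates with $s=|x|$,
$$\vol(X)-\vol(Y)\le C\int_0^4b^{\frac{n+1}2}\,b^{\frac{n-1}2}\,s^{n-1}\,ds\le Cr^n|\log r|=:\delta.$$
On the other hand,
$$d(0,e_1)-|0e_1|_Y=r\log(1+1/r)\ge c\,\delta^{1/n}|\log\delta|^{1-1/n}.$$
Any $G$ with $\vol(X\setminus G)=O(\delta)$ is $O(\delta^{1/n})$-dense in $X$. So for small $r$ the same lower bound, with $c/2$ in place of $c$, holds for some pair of points of $G$.
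\end{example}

\end{document}
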